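\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,bm}

\begin{document}
\title{Chiral Rashba superfluids from sparse Raman light in ultra-cold Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-orbit (SO) coupling can turn an $s$-wave atomic superfluid into a
topological one with Majorana quasiparticles, but the Raman lasers that
generate it heat the gas by spontaneous emission. To retain a fixed fraction
of the pairing gap $\Delta$, Rashba schemes with a single Fermi surface need a
Raman coupling of the order of the Fermi energy $E_F$, and any two-level
scheme with unfocused beams needs one of at least the order of $\Delta$. In
this paper, we overcome both limits by focusing two Raman helices into an
array of spots and matching their wavevectors to four points of the Fermi
surface. For $\Delta\ll E_F$ we show, within mean-field theory, that the gas
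has Chern number $\pm1$ and a gap of at least $\Delta/8$. The mean Raman
coupling, which sets the emission rate, is only of order
$\Delta\sqrt{\Delta/E_F}\,\ln(E_F/\Delta)$. Up to the logarithm, this is
optimal in a homogeneous gas among weak fields whose period is at most the
coherence length. The transition appears in time-of-flight measurements as a
jump of the spin density.
\end{abstract}
\maketitle

\paragraph{Introduction:}
Two-dimensional superfluids with an odd Chern number bind Majorana modes to
their vortices \cite{read}, and are sought as a platform for topological
quantum computation \cite{nayak}. Ultra-cold Fermi gases offer a clean route
to them, through the combination of $s$-wave pairing, Zeeman splitting and
Rashba spin-orbit (SO) coupling \cite{zhang,sau}. The obstacle is heating.
When the SO coupling is made by Raman lasers, each atom scatters photons at a
rate $\Gamma=\eta\Omega_R$, where $\Omega_R$ is the spatially averaged Raman
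coupling and $\hbar=1$. For alkali atoms, the constant $\eta$ is limited by
the fine structure and cannot be removed by detuning further \cite{wei}. Given
a gas with Fermi energy $E_F=k_F^2/2M$ and pairing gap $\Delta$, we therefore
ask how small $\Omega_R$ can be if the topological gap $E_g$ is to remain a
fixed fraction of $\Delta$.

In the usual mechanism, a Zeeman field $V_Z$ and a Rashba coupling $\alpha$
leave a single Fermi surface. This requires
$(V_Z^2+\alpha^2k_F^2)^{1/2}\gtrsim E_F$, and the gap on that surface is
$\Delta\alpha k_F/(V_Z^2+\alpha^2k_F^2)^{1/2}$ \cite{sau}. Thus $E_g\sim\Delta$
needs $\alpha k_F\gtrsim E_F$. Sau \emph{et al.} \cite{source} showed that two
crossed Raman helices acting on two ground-state levels give
$\alpha\propto\Omega_R^2$, avoiding the resonant light of earlier proposals.
Two-dimensional SO coupling has since been obtained by coupling three levels
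in a ring \cite{ring}, and in optical Raman lattices, where it is linear in
$\Omega_R$ \cite{ramanlattice,liang}. In all these schemes the SO energy is at
most of order $\Omega_R$, so the usual mechanism needs $\Omega_R\gtrsim E_F$.
Other approaches lower $\eta$ by changing the atom \cite{liang,lev}, or replace
the light by pulsed magnetic fields \cite{pulses}.

A second limit does not depend on the mechanism. For two levels coupled by a
laser-induced Zeeman field $\bm F(\vec r)$, with any scalar lattice and any
detuning, an odd Chern number implies
\begin{equation}
E_g\le\max_{\vec r}|\bm F(\vec r)|.\label{eq:peak}
\end{equation}
Indeed, without $\bm F$ the Hamiltonian conserves $S_z$ and splits into two
blocks related by particle-hole symmetry, so it is gapless or has an even
Chern number. Switching $\bm F$ off must close the gap, and moves no level by
more than $\max|\bm F|$. Bounds of this kind were given by P\"oyh\"onen
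\emph{et al.} \cite{minimal}. For unfocused beams the peak and mean fields are
comparable, so that $\Gamma\gtrsim\eta E_g$.

The work closest to ours concerns magnets on superconductors, where
non-coplanar textures produce chiral phases \cite{nakosai}. Steffensen
\emph{et al.} \cite{steffensen} obtained such phases from two crossed helices
and a uniform field, with wavevectors that nest the Fermi surface. We use the
same texture and the same idea of nesting. Their field is spread over the whole
sample, however, and so its mean is limited by Eq.~(\ref{eq:peak}). Sparse
arrays of magnetic atoms or islands are also chiral \cite{shiba}, but the
hopping between their bound states decreases as the array is diluted.

Here, we focus the lasers of Ref.~\cite{source} into an array of spots. The
atoms that undergo the topological transition then travel in narrow beams from
spot to spot, and see a field much larger than the mean. For $\Delta\ll E_F$
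this gives a Chern number $\mathcal C=\pm1$ with
\begin{equation}
E_g\ge\frac{\Delta}{8},\qquad
\Omega_R\lesssim\Delta\sqrt{\frac{\Delta}{E_F}}\,\ln\frac{E_F}{\Delta}.
\label{eq:main}
\end{equation}
From here on, $\lesssim$ and $O(\cdot)$ hide only numerical constants. Up to the
logarithm, the emission rate is lower by a factor $(E_F/\Delta)^{3/2}$ than in
the usual mechanism, and by $(E_F/\Delta)^{1/2}$ than Eq.~(\ref{eq:peak})
allows for unfocused beams.

After describing the setup, we reduce the Bloch Hamiltonian to four orbitals
with a controlled error and extract the Rashba coupling. We solve the reduced
problem exactly to obtain the gap and the Chern number, and check that the
light does not weaken the pairing. We then derive a lower bound on the mean
field that matches Eq.~(\ref{eq:main}) up to the logarithm, and give a
time-of-flight signature.

\paragraph{Setup:}
We consider a homogeneous two-dimensional gas in two hyperfine states
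$\sigma_z=\pm1$, with $s$-wave attraction and chemical potential $E_F$. As in
Ref.~\cite{source}, two independent sets of Raman beams each generate a helical
Zeeman field, and the two-photon detuning adds a uniform term $h\bm\sigma_z$
that costs no light. We make two changes. First, the beams are tilted out of
the plane so that the helices have wavevectors
$\vec G_\pm=k_F(\hat x\pm\hat y)$. These connect the four Fermi points
$k_F\hat n$ with $\hat n=\pm\hat x,\pm\hat y$. Second, each beam is split into
$N\times N$ diffraction orders of equal amplitude and phase, spaced by $Q$ in
wavevector, with $k_F/Q$ an integer. We assume that the spin-independent light
shift is cancelled, by working at a tune-out wavelength or by adding a
far-detuned beam.

\paragraph{Effective Zeeman coupling:}
At fixed power, the splitting multiplies the intensity by $w(x)w(y)$, where
\begin{equation}
w(x)=\sum_{|j|<N}w_je^{ijQx},\qquad w_j=1-\frac{|j|}{N},
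\end{equation}
is the Fej\'er kernel. The Zeeman field is bilinear in the optical fields, and
becomes
\begin{align}
\bm F(\vec r)=\Omega_R\,w(x)w(y)\sum_\pm\big[&\cos(\vec G_\pm\cdot\vec r)\,\bm\sigma_z\nonumber\\
&-\sin(\vec G_\pm\cdot\vec r)\,\hat G_\pm\cdot\vec{\bm\sigma}\big].\label{eq:F}
\end{align}
For $N=1$ this is the field of Ref.~\cite{source}, up to a rotation and the
handedness of one helix. Its harmonics lie at $\vec K=\vec G+Q(j,j')$, where
$\vec G$ is one of $\pm\vec G_\pm$, and equal
\begin{equation}
\bm F_{\vec K}=\tfrac12\Omega_Rw_jw_{j'}(\bm\sigma_z+i\hat G\cdot\vec{\bm\sigma}).
\label{eq:FK}
\end{equation}
The mean of $w$ is one. The gas stays uniform to leading order, because below
$|\bm F|\ll E_F$. The emission rate is therefore $\eta\Omega_R$ for every $N$.

The coupling that controls the topology will turn out to be
\begin{equation}
\Omega=\Omega_R\sum_jw_j^2=\frac{2N^2+1}{3N}\,\Omega_R.\label{eq:Omega}
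\end{equation}
With $L=\ln(E_F/\Delta)\ge1$ and $v_F=k_F/M$, we choose
\begin{equation}
\Omega=h=\frac{4\Delta}{7},\quad v_FQ=\frac{\Delta L}{\epsilon},\quad
\epsilon=\Big(\frac{N^2L^2\Delta}{E_F}\Big)^{1/3},\label{eq:choice}
\end{equation}
and round $k_F/Q\gg1$ to an integer. We show that, whenever $\epsilon$ is below
a numerical constant,
\begin{equation}
\mathcal C=\pm1,\quad E_g\ge\Big[\frac17-O(\epsilon)\Big]\Delta,\quad
\Omega_R\le\frac{6\Delta}{7N}.\label{eq:result}
\end{equation}
The last inequality is immediate from Eq.~(\ref{eq:Omega}).
Equation~(\ref{eq:main}) follows by taking $N$ to be a small multiple of
$\sqrt{E_F/\Delta}/L$.

\paragraph{Bloch Hamiltonian:}
In the basis $(\psi_\uparrow,\psi_\downarrow,\psi^\dagger_\downarrow,
-\psi^\dagger_\uparrow)$, the Bogoliubov--de Gennes Hamiltonian is
\begin{equation}
\bm H=\bm H_0+\bm F,\qquad
\bm H_0=\xi_{\vec p}\,\bm\tau_z+\Delta\bm\tau_x+h\bm\sigma_z,\label{eq:H}
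\end{equation}
where $\xi_{\vec p}=p^2/2M-E_F$. At Bloch wavevector $\vec k$, with
$|k_x|,|k_y|\le Q/2$, it acts on the plane waves $\vec p\in\vec k+Q\mathbb Z^2$.
Let $\Pi$ be the set formed by the four rows
\begin{equation}
\vec k+(\pm k_F,jQ),\quad \vec k+(jQ,\pm k_F),\qquad |j|<N,
\end{equation}
which run parallel to the Fermi surface. By Eq.~(\ref{eq:choice}),
$(NQ)^2/M\lesssim\epsilon\Delta$. All the waves in the row at $\hat n$ thus have
$\xi=v_F\vec k\cdot\hat n+O(\epsilon\Delta)$. (The use of such nearly flat arcs
is familiar from Knapp's example in Fourier analysis \cite{knapp}.) We call a
wave \emph{low} if it lies in $\Pi$ or has $|\xi|\le W\equiv v_FQ/4$, and
\emph{high} otherwise. Note that $\Delta/W\lesssim\epsilon$.

The field connects two low waves only if both lie in $\Pi$. To see this, let
$\vec p-\vec p\,'=\vec G+\vec q$ be a harmonic of $\bm F$. The Fermi circle
crosses its translate by $\vec G$ at right angles. Up to symmetry, we therefore
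have $\vec p=k_F\hat x+\vec d$ and $\vec p\,'=k_F\hat y+\vec d\,'$, with
$\vec d-\vec d\,'=\vec q$ and $d,d'\lesssim NQ$. Then
$\xi_{\vec p}=v_Fd_x+O(\epsilon\Delta)$. This forces $d_x=k_x$, since every other
allowed value has $|d_x|\ge Q/2$ and gives a high wave. Likewise $d'_y=k_y$.
Hence $d_y=k_y+q_y$ and $d'_x=k_x-q_x$, so both waves are in $\Pi$.

To control the high waves we use the estimate
\begin{equation}
\sum_{\vec K}\frac{\|\bm F_{\vec K}\|}{|\xi_{\vec p+\vec K}|+\gamma}
\lesssim\frac{\Delta}{\gamma}+\epsilon,\label{eq:count}
\end{equation}
valid for all $\vec p$ and $\gamma>0$. The points $\vec p+\vec K$ fill four
square boxes. If a box contains a point with $|\xi|<E_F/2$, then $|p_x|$ or
$|p_y|$ exceeds $k_F/3$ throughout it. It then consists of $2N-1$ lines along
which $\xi$ is monotonic, with steps of at least $v_FQ/3$. Each line contributes
$\lesssim\Omega_R[1/\gamma+\ln(2N)/v_FQ]$. Any other box contributes
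$\lesssim\Omega_RN^2/E_F\lesssim\epsilon$. Since $N\Omega_R\le\Delta$ and
$\ln(2N)\lesssim L$, Eq.~(\ref{eq:count}) follows.

Now let $\Lambda_W=|\xi|+W$, and denote the low and high blocks by subscripts
$l$ and $h$. The norm of a Hermitian matrix is at most the largest absolute row
sum of any matrix similar to it. Equation~(\ref{eq:count}) therefore gives
\begin{equation}
\|\Lambda_W^{-1/2}\bm F\Lambda_W^{-1/2}\|\lesssim\epsilon,\qquad
\|\bm F_{lh}\Lambda_W^{-1}\bm F_{hl}\|\lesssim\epsilon\Delta.
\end{equation}
In the second bound we also used that each line contains $O(1)$ low waves, so
that the row sums of $\bm F_{hl}$ are $O(\Delta)$. For $|E|\le\Delta$ we have
$|\bm H_0-E|\gtrsim\Lambda_W$ on the high waves. By the first bound, the Born
series for $(\bm H_{hh}-E)^{-1}$ converges. By the second, eliminating the high
waves changes the low block by
$\bm F_{lh}(\bm H_{hh}-E)^{-1}\bm F_{hl}=O(\epsilon\Delta)$.

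Within $\Pi$, Eq.~(\ref{eq:FK}) couples wave $j$ of one row to wave $j'$ of an
adjacent row with an amplitude proportional to $w_jw_{j'}$. Only one combination
per row, $|\hat n\rangle\propto\sum_jw_j|j\rangle$, feels the field. In real
space it is a set of beams with profile $w$ that pass through the spots. These
four orbitals have the Hamiltonian
\begin{align}
\langle\hat n|\bm H_4|\hat n\rangle&=v_F\vec k\cdot\hat n\,\bm\tau_z+\Delta\bm\tau_x+h\bm\sigma_z,\nonumber\\
\langle\hat n|\bm H_4|\hat n'\rangle&=\frac\Omega2\Big[\bm\sigma_z+\frac{i(\hat n-\hat n')\cdot\vec{\bm\sigma}}{\sqrt2}\Big],
\quad\hat n\perp\hat n',\label{eq:H4}
\end{align}
with $\Omega$ given by Eq.~(\ref{eq:Omega}). All other low states are free, and
have $|E|\ge\Delta-h$. Consequently, at every $\vec k$,
\begin{equation}
\mathrm{gap}(\bm H)\ge\min\{\mathrm{gap}(\bm H_4),\,\Delta-h\}-O(\epsilon\Delta),
\label{eq:reduction}
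\end{equation}
where the gap is the smallest $|E|$. The same estimates hold if any of the
couplings are scaled down.

\paragraph{Rashba coupling:}
Write the spinor amplitudes on the orbitals $\pm\hat a$, for $a=x,y$, as
$(e_a\pm\bm\sigma_ao_a)/\sqrt2$. Let the Pauli matrices $\bm\nu$ act on
$(e,o)$, and set $(X,Y)=v_F\vec k$ and $g=\Omega/\sqrt2$. In blocks labeled by
$a$, Eq.~(\ref{eq:H4}) becomes
\begin{equation}
\bm H_4=\begin{pmatrix}X\bm\tau_z\bm\nu_x\bm\sigma_x&\bm f\\
\bm f&Y\bm\tau_z\bm\nu_x\bm\sigma_y\end{pmatrix}
+h\bm\nu_z\bm\sigma_z+\Delta\bm\tau_x,\label{eq:H4b}
\end{equation}
where $\bm f=\frac12\Omega(1+\bm\nu_z)\bm\sigma_z+g\bm\nu_y$.

In the normal state ($\Delta=0$, $\tau_z=1$) at $\vec k=0$, the combinations even
and odd under $x\leftrightarrow y$ decouple. The eight levels are $\pm\lambda$,
where
\begin{equation}
\lambda=\frac\Omega2\pm\sqrt{\Big(h\pm\frac\Omega2\Big)^2+\frac{\Omega^2}{2}}
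\label{eq:levels}
\end{equation}
with independent signs. Let $\lambda_0$ be the largest. The states $|+\rangle$
and $|-\rangle$ at energies $\pm\lambda_0$ have the amplitudes
$\frac12(\cos\theta+\sin\theta\,\hat t\cdot\vec{\bm\sigma})|\sigma_z=\pm1\rangle$
on the orbital $\hat n$. Here $\hat t=\hat z\times\hat n$ and
$\tan2\theta=\sqrt2\Omega/(2h+\Omega)$. Projecting $v_F\vec k\cdot\hat n$ onto
this pair gives, to first order in $\vec k$, the Rashba form
\begin{equation}
\lambda_0\bm\sigma_z+\alpha(k_x\bm\sigma_y-k_y\bm\sigma_x),\qquad
\alpha=\frac{v_F}{2}\sin2\theta.\label{eq:rashba}
\end{equation}
At $h=\Omega$ we find $\alpha=v_F/\sqrt{22}$, however weak the light. The form
holds for $v_Fk\ll\Omega$ around the four Fermi points. The rest of the Fermi
surface needs no SO coupling, since it keeps its singlet gap.

\paragraph{Exact solution:}
The Hamiltonian (\ref{eq:H4b}) conserves $\bm\tau_x\bm\sigma_z=s=\pm1$. In each
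$8\times8$ sector we may replace $\bm\tau_x$ by $s\bm\sigma_z$ and
$\bm\tau_z\bm\sigma_{x,y}$ by $\bm\sigma_{x,y}$. Put $u=h-s\Delta$ and
$u_\pm=u\pm E$. Eliminating the $o$ amplitudes, the characteristic polynomial
$\chi(E)$ is $(u_+u_-)^2$ times the determinant
\begin{equation}
\begin{vmatrix}A_x&\Omega&0&c_1\\ \Omega&A_y&c_2&0\\
0&c_2^*&-B_x&-\Omega\\ c_1^*&0&-\Omega&-B_y\end{vmatrix}
\end{equation}
on $(e_{x\uparrow},e_{y\uparrow},e_{x\downarrow},e_{y\downarrow})$. Its entries
are
\begin{align}
A_x&=\frac{g^2}{u_+}-\frac{a_x}{u_-},&c_1&=-ig\Big(\frac{X}{u_-}-\frac{iY}{u_+}\Big),\nonumber\\
B_x&=\frac{g^2}{u_-}-\frac{b_x}{u_+},&c_2&=-ig\Big(\frac{X}{u_+}-\frac{iY}{u_-}\Big),
\end{align}
with $a_x=X^2+\Delta^2-(h-E)^2$ and $b_x=X^2+\Delta^2-(h+E)^2$, and likewise for
$y$. The determinant equals
\begin{align}
&(A_xB_y+|c_1|^2)(A_yB_x+|c_2|^2)+\Omega^4\nonumber\\
&\qquad-\Omega^2(A_xA_y+B_xB_y-2\,\mathrm{Re}\,c_1^*c_2).
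\end{align}
With $\kappa=g^4+2g^2(h^2-\Delta^2-E^2)$, substitution gives
\begin{align}
\chi(E)={}&(a_xb_y+\kappa)(a_yb_x+\kappa)\nonumber\\
&-\Omega^2(u_+a_x-g^2u_-)(u_+a_y-g^2u_-)\nonumber\\
&-\Omega^2(u_-b_x-g^2u_+)(u_-b_y-g^2u_+)\nonumber\\
&+\Omega^4u_+u_-(X^2+Y^2+u_+u_-),\label{eq:chi}
\end{align}
which is even in $E$.

To bound the gap, choose units in which $\Omega=h=2$ and $\Delta=7/2$, and set
$E=\Delta/7=1/2$. Define $P=(X^2+8)(Y^2+8)$ and $S=8+(X^2+Y^2)/2$. These obey
$S\ge8$ and $16S-64\le P\le S^2$. For $s=\pm1$, Eq.~(\ref{eq:chi}) reads
\begin{align}
\chi_+&=(P-36)^2-16S^2+176S-748,\\
\chi_-&=(P-148)^2-16S^2+1744S-15980.
\end{align}
Both are positive. Since $P-36\ge16S-100>0$, we have
$\chi_+\ge240S^2-3024S+9252\ge420$. For $\chi_-$ there are three ranges.
(i) For $8\le S\le11$, we have $148-P\ge236-19S>0$, so
$\chi_-\ge345S^2-7224S+39716$.
(ii) For $11\le S\le14$, the last three terms of $\chi_-$ have a positive sum.
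(iii) For $S\ge14$, we have $P-148\ge16S-212>0$, so
$\chi_-\ge240S^2-5040S+28964$.
The quadratics in (i) and (iii) have negative discriminants.

Thus no level of $\bm H_4$ crosses $\pm\Delta/7$ as $\vec k$ varies. At
$\vec k=0$ the levels are $\pm\lambda\pm\Delta$, and by Eq.~(\ref{eq:levels})
the smallest in modulus is $5/2-\sqrt3>1/2$. Hence
$\mathrm{gap}(\bm H_4)>\Delta/7$ everywhere. With Eq.~(\ref{eq:reduction}), this
proves the bound on $E_g$ in Eq.~(\ref{eq:result}).

To find the Chern number, raise $\Omega$ from $0$, where $\mathcal C=0$, to $2$,
at fixed $h$ and $\Delta$. At $E=0$, Eq.~(\ref{eq:chi}) is a sum of squares,
\begin{equation}
\chi(0)=(a_xa_y+\kappa-\Omega^2u^2)^2+2\Omega^4u^2(X^2+Y^2).
\end{equation}
It vanishes only if $\vec k=0$ and
$|\Delta^2-h^2-\Omega^2/2|=\Omega(\Delta\pm h)$. Along our path this happens
once, at $\Omega=(\sqrt{187}-11)/2$, where $\lambda_0=\Delta$. When $|X|$ or $|Y|$
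is large, one pair of orbitals decouples and leaves the other free, so the gap
does not close at infinity either. Outside a small fixed ball about the closing
point in $(X,Y,\Omega)$ space, $\mathrm{gap}(\bm H_4)$ is therefore bounded below
by a constant. By Eq.~(\ref{eq:reduction}), so is $\mathrm{gap}(\bm H)$ for
small $\epsilon$.

The change in $\mathcal C$ is then the Berry flux through the surface of this
ball, in units of $2\pi$. On that surface we can decouple $\Pi$ from the other
waves, and drop the $O(\epsilon\Delta)$ part of $\xi$, without closing the gap.
Everything except $\bm H_4$ is then gapped inside the ball and carries no flux.
The two levels of $\bm H_4$ that cross are $|\pm\rangle|\tau_x=\mp1\rangle$. They
are described by Eq.~(\ref{eq:rashba}) with $\lambda_0$ replaced by
$\lambda_0-\Delta$. Since $\alpha\ne0$ and $d\lambda_0/d\Omega>0$, this is a unit
monopole. Thus $\mathcal C=\pm1$, which completes the derivation of
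Eq.~(\ref{eq:result}).

\paragraph{Self-consistent pairing:}
So far $\Delta$ has been a parameter. To show that the light leaves it
unchanged, we need a bound on the Green function
$\bm G=(\bm H-i\omega)^{-1}$. We call a field \emph{weak} if, as an operator
inequality,
\begin{equation}
|\bm F(\vec r)|\le\tfrac12|\xi_{\vec p}|+\beta\Delta\label{eq:weak}
\end{equation}
for a fixed $\beta\ge1$. This includes every field bounded by $\beta\Delta$, and
allows much higher peaks if they are narrow. Our field is weak with
$\beta=O(1)$. Indeed, $|\bm F|\le2\Omega_Rw(x)w(y)$, and the harmonics of this
envelope fill a single box. It therefore obeys Eq.~(\ref{eq:count}), which we
apply with $\gamma=2\beta\Delta$.

Let $\Lambda=|\xi|+|\omega|+\beta\Delta$. For any weak field with $h\le\Delta$
and a gap of at least $E_g\le\Delta$,
\begin{equation}
\|\Lambda^{1/2}\bm G\Lambda^{1/2}\|\lesssim\beta\Delta/E_g.\label{eq:resolvent}
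\end{equation}
For $|\omega|\ge\omega_0\equiv3\beta\Delta$ we have
$|\bm H_0-i\omega|\ge(|\xi|-h+|\omega|)/\sqrt2\ge\sqrt2|\bm F|$. The Born series
then converges, and the left side is $O(1)$. For smaller $|\omega|$, write
$\bm G=\bm R+z\bm R^2+z^2\bm R\bm G\bm R$, with $\bm R=(\bm H-i\omega_0)^{-1}$ and
$z=i(\omega-\omega_0)$. The bound follows from $\|\bm G\|\le1/E_g$ and
$\|\Lambda^{1/2}\bm R\|,\|\bm R\Lambda^{1/2}\|\lesssim\omega_0^{-1/2}$.

The pair amplitude $\Phi(\vec r)$ at zero temperature is the anomalous part of
$\int d\omega\langle\vec r|\bm G|\vec r\rangle$, traced over spin. We use
$\bm G=\bm G_0-\bm G_0\bm F\bm G_0+\bm G_0\bm F\bm G\bm F\bm G_0$, with
$\bm G_0=(\bm H_0-i\omega)^{-1}$. In the first two terms only spin-diagonal
elements enter, and $h<\Delta$ can be removed by shifting the $\omega$ contour.
The first term then gives the amplitude $\Phi_0$ without light. The second
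cancels between the two spins. For the third, Eq.~(\ref{eq:resolvent}) and the
triangle inequality give
\begin{equation}
|\Phi-\Phi_0|\lesssim\Big(\sum_{\vec K}\|\bm F_{\vec K}\|\Big)^2
\max_{\vec K}\int\frac{d\omega\,d^2p}{\Lambda_{\vec p}^2\,\Lambda_{\vec p+\vec K}}.
\end{equation}
The sum is $O(N\Delta)$. Let $\gamma=|\omega|+\Delta$. Circles with
$|\xi_{\vec p}|<E_F/4$ cross the shifted Fermi circle transversally, so on them
the angular average of $1/\Lambda_{\vec p+\vec K}$ is $\lesssim L/(E_F+\gamma)$.
For all other $\vec p$, we have
$\Lambda_{\vec p}\gtrsim|\xi_{\vec p}|+E_F+\gamma$. The momentum integral is
therefore $\lesssim ML/[\gamma(E_F+\gamma)]$, and
\begin{equation}
|\Phi(\vec r)-\Phi_0|\lesssim MN^2\Delta^2L^2/E_F=M\Delta\epsilon^3.
\label{eq:Phi}
\end{equation}
The gap equation for uniform pairing equates the mean of $\Phi-\Phi_0$ to
$(M/2\pi)\Delta\ln(\Delta/\Delta_0)$, where $\Delta_0$ is the gap without light
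at the same interaction strength. Hence $\Delta=\Delta_0[1+O(\epsilon^3)]$. By
Eq.~(\ref{eq:Phi}), the local gap equation is satisfied to the same accuracy.

At a temperature $T>0$, the lowest Matsubara frequency $\pi T$ replaces $E_g$.
The term linear in $\bm F$ has zero spatial mean. The mean of $\Phi-\Phi_0$ thus
obeys Eq.~(\ref{eq:Phi}) for every trial pair potential, with a constant that
depends on $T/\Delta$. As $\epsilon\to0$, the free energy of uniform pairing
therefore tends, up to a constant, to that of the gas without light. Since
$h=4\Delta/7$ is below the Clogston limit $\Delta/\sqrt2$ \cite{clogston}, the
paired state is its minimum at low $T$, and the mean-field transition
temperature remains of order $\Delta$.

\paragraph{Lower bound on the light:}
Consider Eq.~(\ref{eq:H}) with $h\le\Delta/\sqrt2$ and an arbitrary weak Zeeman
field, periodic on a square lattice. Let its period $a_0$ be at most the
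coherence length $\ell=v_F/\Delta$. We show that if $\mathcal C\ne0$ and the gap
is at least $E_g\le\Delta$, the spatial mean of the field obeys
\begin{equation}
\langle|\bm F|\rangle\gtrsim\frac{E_g}{\beta}\sqrt{\frac{\Delta}{E_F}}.
\label{eq:lower}
\end{equation}
Our field belongs to this class, since $a_0=2\pi\epsilon\ell/L$. It has
$\langle|\bm F|\rangle\le2\Omega_R$, so Eq.~(\ref{eq:main}) attains the bound up
to a factor $O(L)$.

Write $\bm F=|\bm F|\hat{\bm F}$ with $\hat{\bm F}^2=1$, and form the
Birman--Schwinger operator \cite{schwinger}
\begin{equation}
\bm{\mathcal K}=\hat{\bm F}+|\bm F|^{1/2}\bm H_0^{-1}|\bm F|^{1/2}.
\end{equation}
Its inverse is
$\hat{\bm F}-\hat{\bm F}|\bm F|^{1/2}\bm H^{-1}|\bm F|^{1/2}\hat{\bm F}$, so
$\|\bm{\mathcal K}^{-1}\|\lesssim\beta\Delta/E_g$ by Eqs.~(\ref{eq:weak}) and
(\ref{eq:resolvent}). Moreover, $\bm H$ and $-\bm{\mathcal K}$ are the two Schur
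complements of
\begin{equation}
\begin{pmatrix}\bm H_0&|\bm F|^{1/2}\\|\bm F|^{1/2}&-\hat{\bm F}\end{pmatrix}.
\end{equation}
Either elimination is a triangular congruence, which can be switched on
continuously without losing invertibility. As $\bm H_0$ and $\hat{\bm F}$ are
topologically trivial, $\bm H$ and $-\bm{\mathcal K}$ have the same Chern number.

Divide the plane into unit cells and write
$\bm{\mathcal K}(\vec k)=\sum_{\vec R}\bm{\mathcal K}_{\vec R}e^{i\vec k\cdot\vec R}$,
where $\bm{\mathcal K}_{\vec R}$ connects cells separated by $\vec R$. The
operator $\bm H_0^{-1}$ is a combination of
$(\xi\pm i\sqrt{\Delta^2-h^2})^{-1}$ with bounded coefficients. Its kernel at
distance $\rho$ is a sum of two Hankel functions, bounded by a constant times
$Me^{-\rho/2\ell}/\sqrt{k_F\rho}$. For cells that do not touch, the
Hilbert--Schmidt norm gives
\begin{equation}
\|\bm{\mathcal K}_{\vec R}\|\lesssim
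M\langle|\bm F|\rangle a_0^2\,\frac{e^{-R/2\ell}}{\sqrt{k_FR}}.\label{eq:KR}
\end{equation}
For the eight touching cells, we average the sum of the squared
Hilbert--Schmidt norms over the origin of the grid. Two points at distance
$\rho$ fall in different cells with probability at most $2\rho/a_0$, which
cancels the factor $1/\rho$ in the squared kernel. For some choice of origin,
Eq.~(\ref{eq:KR}) therefore holds for these cells as well. Summing over
$\vec R\ne0$,
\begin{equation}
\|\bm{\mathcal K}(\vec k)-\bm{\mathcal K}_0\|\lesssim
\frac{M\langle|\bm F|\rangle\ell^{3/2}}{k_F^{1/2}}
=\frac{\langle|\bm F|\rangle}{\Delta}\sqrt{\frac{2E_F}{\Delta}}.
\end{equation}
If the left side were less than $1/\|\bm{\mathcal K}^{-1}\|$ for all $\vec k$,
then $\bm{\mathcal K}(\vec k)$ could be deformed through invertible operators to
the constant $\bm{\mathcal K}_0$, and $\mathcal C$ would vanish. This proves
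Eq.~(\ref{eq:lower}).

\paragraph{Time-of-flight detection:}
In the lower Rashba state $|-\rangle$, the spin at the Fermi point $\hat n$ is
along $\sin2\theta\,\hat t-\cos2\theta\,\hat z$. At $h=\Omega$ this is
$(\sqrt2\,\hat z\times\hat n-3\hat z)/\sqrt{11}$. The texture is chiral, its
canting does not decrease with the laser intensity, and it can be probed in the
normal state by spin-injection spectroscopy \cite{cheuk}.

In the superfluid, the spin density after time-of-flight reveals the transition
itself. At $\vec k=0$, the term $\Delta\bm\tau_x$ commutes with the rest of
$\bm H_4$. For $\lambda_0<\Delta$, exactly the levels with $\tau_x=-1$ are filled,
and the one-body density matrix is $1/2$. After the crossing it is
$(1-|+\rangle\langle+|+|-\rangle\langle-|)/2$. To leading order in $\epsilon$,
the value of $\langle\bm\sigma_z\rangle$ summed over the momenta in $\Pi$ at
$\vec k=0$ thus jumps from $0$ to $-\cos2\theta$. At our working point it equals
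$-3/\sqrt{11}$.

\paragraph{Conclusion:}
We have shown that focused Raman helices give a Rashba coupling of the order of
the Fermi velocity, and a chiral superfluid that keeps a fixed fraction of the
$s$-wave gap. The ratio of the topological gap to the emission rate, which is
bounded for unfocused beams, grows as $\sqrt{E_F/\Delta}/\ln(E_F/\Delta)$. Even
for $N=1$, retuning the lattice of Ref.~\cite{source} according to
Eq.~(\ref{eq:choice}) gives $E_g\ge[1/4-O(\epsilon)]\Omega_R$, although its
Rashba coupling at the band bottom is only of second order in $\Omega_R$.

These are mean-field results for weak coupling. We have not evaluated the
numerical threshold on $\epsilon$, and we claim no gain for $\Delta\sim E_F$,
where atomic Fermi superfluids are currently made. The scheme also needs a
uniform gas, since a mismatch $\delta\mu$ of the chemical potential can lower
the gap by up to $|\delta\mu|$. The bound (\ref{eq:lower}) does not cover
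stronger fields, longer periods or added scalar potentials.

\end{document}
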